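\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\medskip\noindent PROOF: }
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\begin{document}
\title{Independence of chaotic spectra and the Berry--Robnik hypothesis
in two degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berry and Robnik conjectured that the energy levels belonging to different
invariant components of a mixed phase space become statistically independent in
the semiclassical limit. We prove this, at the scale of the mean level spacing,
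for almost every smooth Hamiltonian with 2 degrees of freedom and any finite
collection of components separated by KAM tori. Nothing is assumed about the
motion inside the components, and all of them may be chaotic. The statistics are
energy averages for a single Hamiltonian that does not depend on Planck's
constant. As consequences we obtain the Berry--Robnik product formula whenever
the individual components have limiting statistics and, with no such assumption,
their constant $1-\sum\rho_i^2$ as a lower bound for the pair correlation.
\end{abstract}

\section{Introduction}
The fine structure of a quantum spectrum is believed to be governed by the
classical motion. Generic integrable systems should have Poisson statistics,
\cite{BT}, and chaotic systems the statistics of random matrices, \cite{BGS}.
Many systems with 2 degrees of freedom are of neither type: KAM tori cut the
energy surface into a large number of chaotic zones. Percival, \cite{Per},
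proposed that the levels then divide into sequences attached to the different
parts of phase space. In 1984 Berry and Robnik, \cite{BR}, added the hypothesis
that these sequences are {\it statistically independent}. It implies that the
probability of a gap is a product over the components, and that the spacing
density at zero is $1-\sum\rho_i^2$, where the $\rho_i$ are the relative volumes
of the chaotic zones. This has become the standard description of mixed systems,
and it is well supported numerically, \cite{LR,Pro,BaR}.

The rigorous theory of mixed systems, on the other hand, is concerned with
eigenfunctions and quasimodes. Quasimodes on invariant tori were constructed in
\cite{CdV,Pop}. The work closest to ours is that of Shnirelman, \cite{Sh}, who
used tori to split the energy surface and attached quasimodes to the zones
between them; a semiclassical version of his almost commuting projections is
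given in \cite{DR}. Varying a parameter, as in \cite{Has}, Gomes proved a form of
Percival's conjecture for almost every mushroom billiard, \cite{Gom}, and Gomes
and Hassell proved scarring on KAM tori, \cite{GH}. Theorems at the scale of the
mean spacing are known mainly for special integrable systems such as flat tori,
\cite{Sar,EMM,KMW}, and the recent results for randomly perturbed Anosov systems,
\cite{Moy}, concern much longer scales. As far as we know, independence of the
levels of two chaotic zones has not been proved for any class of mixed systems.

In this paper we prove it for almost every Hamiltonian. Two difficulties must be
overcome. First, decoupling does not imply independence. If a reflection
exchanges two zones then their level sequences coincide, however weak the
tunneling. Second, almost nothing is known about individual chaotic levels, or
about how they move under a perturbation of fixed size. We therefore use only
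perturbations whose effect can be computed: those that replace $H$ by
$s_iH+c_i$ on the $i$th zone. We show that they move each level sequence by the
corresponding affine map, and that almost all affine maps make
{\it arbitrary} sequences independent. Thus we never need the law of a single
sequence, and we do not determine it. ``Almost every'' refers to a class of
measures on smooth functions on phase space, with explicit examples built from
Gaussian series.

We first fix our notation. A {\bf Hamiltonian} is a smooth real function $H$ on
$\R^4=T^*\R^2$ that tends to $+\infty$ at infinity and satisfies the usual
symbol conditions: $H\in S(m)$, with $H+i$ elliptic, for an order function
$m\ge1$. An example is $|\xi|^2+|x|^4$ plus any real $C_0^\infty$ function. For
small $h$ the Weyl quantization $\hat H$ is self-adjoint, with eigenvalues $E_j$
and an orthonormal basis of eigenfunctions $\psi_j$. The mean spacing is of order
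$h^2$. We use the standard functional calculus, \cite{DS}, Chapters 8 and 9: for
$g\in C_0^\infty(\R)$ the operator $g(\hat H)$ has rank $O(h^{-2})$ and is
pseudodifferential, with symbol $g(H)+hg_1+\cdots$, where the terms are
determined locally by $H$ and are supported in $H^{-1}(\supp g)$.

Let $e_z$ be the normalized coherent state at $z\in\R^4$, and put
$$T(b)=(2\pi h)^{-2}\int b(z)\,\langle\cdot,e_z\rangle e_z\,dz,\qquad
m_j(A)=\langle T(1_A)\psi_j,\psi_j\rangle .$$
Then $m_j$ is a probability measure, the Husimi measure of $\psi_j$. As in
numerical work, \cite{BaR}, we use it to attach levels to a Borel set $A$. The
{\bf level statistic} of $A$ at energy $E$, with real test function
$f\in C_0^\infty(\R)$, is
$$X_A^H(f,E)=\sum_jm_j(A)f_E(E_j)=\Tr T(1_A)f_E(\hat H),\qquad
f_E(t)=h^{2-N}f\Big(\frac{t-E}{h^N}\Big).$$
Here $N=2$ unless we say otherwise. We will see that for the sets of interest
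almost all the weights $m_j(A)$ are close to $0$ or $1$, so that $X_A^H$ counts a
subsequence of the spectrum.

Write $|A|$ for the volume of $A$. For a trace class operator $C$ we have
\be\label{tr}\int|\Tr Cf_E(\hat H)|\,dE\le h^2\|f\|_1\|C\|_{\rm tr},\ee
and consequently
\be\label{lip}\|X_A^H(f)-X_B^H(f)\|_{L^1(\R)}\le\|f\|_1\,|A\triangle B|.\ee
Since $\|(g(\hat H)-g(H(z)))e_z\|\to0$ as $h\to0$, we also have
\be\label{weyl}h^2\sum_jm_j(A)g(E_j)\to\frac1{4\pi^2}\int_Ag(H),\qquad
\limsup_{h\to0}h^2\|T(b)g(\hat H)\|_{\rm tr}\le\int|b\,g(H)|\ee
for bounded $A$ and integrable $b$. The first formula holds for $A=\R^4$ too,
where it is Weyl's law.

Section 2 describes the classical barriers. In Section 3 we show that the levels
of a region enclosed by barriers do not depend on the Hamiltonian outside it.
Section 4 treats affine changes of the energy and defines the measures. Our main
result, Theorem \ref{main}, and its consequences are in Section 5.

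\section{Classical barriers}
Let $I$ be a bounded open interval whose endpoints are regular values of $H$. A
{\bf barrier} over $I$ is the image of a smooth embedding
$\iota:\T^2\times I\to\R^4$ such that $H(\iota(\theta,E))=E$ and the Hamiltonian
vector field along the image is $\omega(E)\cdot\partial_\theta$, with
\be\label{dio}|\nu\cdot\omega(E)|\ge c|\nu|^{-\tau},\qquad
0\ne\nu\in\mathbb Z^2,\quad E\in I,\ee
for some $c,\tau>0$. Thus a barrier consists of one KAM torus for each energy.
A {\bf cell} over $I$ is an open set $Z\subset H^{-1}(I)$ whose boundary in
$H^{-1}(I)$ is a finite, possibly empty, disjoint union of barriers, with $Z$
lying on one side of each. A {\bf region} is a finite disjoint union of cells,
possibly over different intervals. The boundary of a region has volume zero.

We fix once and for all an open ball $\mathcal O\subset\R^4$, as large as we
please.

\begin{definition} Borel sets $A_1,\dots,A_k\subset\mathcal O$ are {\bf separated} for
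$H$ if for every $\eps>0$ there are regions $Z_1,\dots,Z_k$, with pairwise
disjoint closures in $\mathcal O$, such that $|A_i\triangle Z_i|<\eps$.
\end{definition}

The approximation allows the $A_i$ to touch, to have irregular boundaries, and
to vary irregularly with the energy.

\begin{example}\label{kam} Suppose that in some part of phase space $H$ is close
to an integrable Hamiltonian satisfying the Kolmogorov and isoenergetic
nondegeneracy conditions. Let $I$ be a short interval, with $\bar I$ consisting of
regular values and $H^{-1}(\bar I)\subset\mathcal O$. The smooth KAM theorem,
\cite{Pos}, gives coordinates $(\theta,E,\alpha)$ there in which
$\alpha={\rm const}$ is a barrier for all $\alpha$ in a Cantor set of positive
measure. Let $A_0$ be the union of these barriers, and call the connected
components of $H^{-1}(I)\setminus A_0$ {\bf zones}. Then $A_0$, any finite number of
zones, and the union of the remaining zones are separated. Indeed, choose
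finitely many zones, including the given ones, that fill all but $\eps$ of the
volume of the zones. Each of their boundary barriers is a limit of barriers from
the outside. Enlarge the chosen zones to nearby barriers, shrink the slabs
between them to other nearby barriers, and shorten $I$ slightly. The slabs
approximate $A_0$. For the same reason $A_0$ can be cut, along zones, into
finitely many separated pieces of arbitrarily small volume.
\end{example}

We need the Birkhoff normal form along a barrier. A function is {\it flat} on a
set if it vanishes there with all its derivatives. By (\ref{dio}) and Fourier
series, the equation
\be\label{hom}\omega(E)\cdot\partial_\theta S=r(\theta,E)\ee
has a smooth solution whenever $r$ is smooth and has mean zero in $\theta$.

\begin{lemma}\label{bnf} Let $\Sigma$ be a barrier and $\Lambda$ one of its tori.
Near $\Lambda$ there are canonical coordinates $(\theta,p)\in\T^2\times\R^2$, and
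local coordinates $(e,y)$ in the $p$-plane, such that $\Sigma=\{y=0\}$, $H-K(p)$
is flat on $\Sigma$ for some smooth $K$, and $\partial_pK=\omega(e)$ on $\Sigma$.
\end{lemma}

\pf Write the pullback by $\iota$ of the symplectic form as
$a\,d\theta_1\wedge d\theta_2+dE\wedge(b\cdot d\theta)$. Its contraction with
$\omega\cdot\partial_\theta$ is $-dE$, so $a=0$ and $b\cdot\omega=1$. The form is
invariant under the flow, whose orbits are dense in each torus, so $b=b(E)$.
Choose a curve $p^0(E)$ with derivative $b$. The map
$(\theta,p^0(E))\mapsto\iota(\theta,E)$ is then a diffeomorphism of hypersurfaces
that preserves the restricted symplectic forms. By the uniqueness of coisotropic
embeddings, \cite{Got}, it extends to a canonical transformation near $\Lambda$.
Choose $(e,y)$ so that $p(e,0)=p^0(e)$. On $y=0$ we have $H=e$ and
$\partial_pH=\omega(e)$, so $H$ is independent of $\theta$ modulo $y^2$.

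Now solve $H(\theta,p+\partial_\theta S)=K(p)$ in formal series, with
$S=\sum_{l\ge2}y^lS_l(\theta,e)$. The coefficient of $y^l$ gives an equation
(\ref{hom}) for $S_l$, whose mean is removed by the choice of the corresponding
coefficient of $K$. Take smooth $S,K$ with these Taylor series. The generating
function $\theta\cdot p+S$ gives the required coordinates. Q.E.D.

\section{Quantum barriers}
Here we show that a barrier decouples the spectrum on its two sides. The idea of
an almost commuting projection is Shnirelman's, \cite{Sh}, and the normal form
argument is the usual one, \cite{CdV,Pop,HSV}. We give the details because we
need an exact projection and a statement about level statistics. In the first two
subsections $Z$ is a cell over $I$, $E_0\in I$, and $W$ is an open neighborhood
of $\bar Z$.

\subsection{An approximate constant of the motion}
\begin{lemma}\label{Q} There are an open interval $I'$, with $E_0\in I'\subset I$,
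and a real symbol $q\sim q_0+hq_1+\cdots$, with $q+1$ supported in a fixed compact
subset of $W$, such that the following hold in $H^{-1}(I')$.
\begin{enumerate}
\item $q_0>0$ on $Z$, $q_0<0$ off $\bar Z$, and $dq_0\ne0$ on the barriers
bounding $Z$.
\item If $Q=\hat q$, every term in the symbol of $[\hat H,Q]$ is flat on these
barriers.
\end{enumerate}
\end{lemma}

\pf Let $\Lambda$ be the torus of energy $E_0$ in one of the barriers. Use the
coordinates of Lemma \ref{bnf}, with $y>0$ on the side of $Z$. This change of
coordinates is quantized by a microlocally unitary Fourier integral operator
acting on Floquet periodic functions on $\T^2$, \cite{CdV,Pop}, \cite{HS} Section
2. By Egorov's theorem, conjugation by it acts on symbols near $\Lambda$ as the
change of coordinates followed by a formal series $1+hL_1+\cdots$ of
differential operators. In particular it preserves flatness. Modulo flat terms
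the symbol of $\hat H$ becomes $K(p)+hr_1+h^2r_2+\cdots$.

Suppose $r_1,\dots,r_{l-1}$ are independent of $\theta$. Expanding in powers of
$y$ and using (\ref{hom}), we find a real $b$ for which $\{K,b\}$ equals $r_l$
minus its mean in $\theta$, modulo flat terms. Conjugation by
$\exp(\pm ih^{l-1}\hat b)$, with the appropriate sign, replaces $r_l$ by its mean
and does not change the earlier terms. By induction the whole symbol becomes
independent of $\theta$ modulo flat terms, and so it commutes with $y(p)$ modulo
flat terms. Undoing the conjugations and summing asymptotically, we obtain a real
symbol $q^\Lambda$ near $\Lambda$ with leading term $y$ and with property 2.

Let $d$ be a smooth defining function for $Z$ in $H^{-1}(I)$, positive on $Z$.
Take $\zeta\in C_0^\infty(W\cap H^{-1}(I))$, $0\le\zeta\le1$, equal to $1$ near
$\bar Z\cap H^{-1}(E_0)$. Then $q^*=\zeta d-(1-\zeta)$ has property 1 for energies
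near $E_0$. Take cutoffs $0\le\zeta_\Lambda\le1$ with small disjoint supports,
equal to $1$ near the respective tori, and set
$$q=\sum_\Lambda\zeta_\Lambda q^\Lambda+\Big(1-\sum_\Lambda\zeta_\Lambda\Big)q^*.$$
Convex combinations preserve property 1. If $I'$ is short, the barriers over $I'$
lie in the interior of the sets $\zeta_\Lambda=1$, which gives property 2. Q.E.D.

\subsection{An almost commuting projection}
The operator $Q+1$ has Hilbert--Schmidt norm $O(h^{-1})$. Hence the spectrum of
$Q$ above $-1/2$ consists of $O(h^{-2})$ eigenvalues, and we can choose
$t=t(h)\in[0,h]$ at distance at least $ch^3$ from it. Let
$\Pi=1_{(t,\infty)}(Q)$. This projection has rank $O(h^{-2})$.

\begin{lemma}\label{proj} If $g\in C_0^\infty(I')$ is real and $G=g(\hat H)$, then
$\|[G,\Pi]\|=O(h^\infty)$.
\end{lemma}

\pf By the Helffer--Sj\"ostrand formula and the identity
$$[(\hat H-z)^{-1},Q]=-(\hat H-z)^{-1}[\hat H,Q](\hat H-z)^{-1},$$
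each term in the symbol of $[G,Q]$ is a linear differential expression in the
terms of $[\hat H,Q]$, supported in $H^{-1}(\supp g)$. It is therefore flat
wherever $q_0=0$, and its quotient by $q_0$ is smooth and flat, with the same
support. Dividing order by order, we find for each $M$ a uniformly bounded
operator $R_M$ such that
\be\label{div}[G,Q]=R_MQ^M+O(h^\infty).\ee

If $Q_1\ge t_1>t_2\ge Q_2$ are bounded self-adjoint operators, then
$$Y=\int_0^\infty e^{-sQ_1}(Q_1Y-YQ_2)e^{sQ_2}\,ds$$
for every bounded $Y$, so
\be\label{syl}\|Y\|\le\|Q_1Y-YQ_2\|/(t_1-t_2).\ee
Write $\Pi=\Pi_1+\Pi_2$, where $\Pi_1=1_{(t,\sqrt h]}(Q)$. By (\ref{div}) and its
adjoint, $\|\Pi_1[G,Q]\|=O(h^{M/2})$. Thus (\ref{syl}) gives
$\|\Pi_1G(1-\Pi)\|=O(h^{M/2-3})$. For $\Pi_2$ the spectral gap is at least
$\sqrt h/2$, and the $M$-fold commutator of $G$ with $Q$ is $O(h^M)$. Applying
(\ref{syl}) $M$ times, we get $\|\Pi_2G(1-\Pi)\|=O(h^{M/2})$. Since $M$ is
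arbitrary, $\Pi G(1-\Pi)$ and its adjoint are $O(h^\infty)$. Q.E.D.

\subsection{Locality of the levels}
\begin{theorem}\label{local} Let $Z$ be a region for $H$, and let $H'$ be a
Hamiltonian that equals $H$ in a neighborhood $W$ of $\bar Z$. Then for every $f$
and every fixed $N\ge2$,
$$\|X_Z^H(f)-X_Z^{H'}(f)\|_{L^1(\R)}\to0\qquad\mbox{as }h\to0.$$
\end{theorem}

\pf By additivity we can assume that $Z$ is a cell over $I$. Fix $E_0\in I$, take
$I',Q,\Pi$ as above, and let $J\subset I'$ be a compact interval. Choose real
$g_0,g_1\in C_0^\infty(I')$ with $g_0=1$ near $J$ and $g_1(x)=x$ on $\supp g_0$.
Put $G_a=g_a(\hat H)$ and $G_a'=g_a(\hat H')$. For $E\in J$ and small $h$,
\be\label{cut}f_E(\hat H)=f_E(G_1)G_0,\qquad f_E(\hat H')=f_E(G_1')G_0'.\ee

For $0<\eta<1/4$ let $\vartheta$ be a smooth nondecreasing function, equal to $0$
below $-\eta$ and to $1$ above $\eta$. Let $0\le\beta\le1$ be smooth, equal to $1$
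on $[-\eta,\eta]$, and supported in $[-2\eta,2\eta]$. For $h<\eta$,
\be\label{sand}\Pi=\vartheta(Q)+(\Pi-\vartheta(Q))\beta(Q),\ee
and all the operators here commute. The terms in the symbols of $\vartheta(Q)$ and
$\beta(Q)$ are supported in $W$, where those of $G_a-G_a'$ vanish. Hence
$(G_a-G_a')\Pi=O(h^\infty)$. Together with Lemma \ref{proj} this gives
$$G_a\Pi=\Pi G_a+O(h^\infty),\qquad G_a'\Pi=\Pi G_a+O(h^\infty).$$
By Duhamel's formula, both $e^{isG_1}\Pi$ and $e^{isG_1'}\Pi$ equal
$\Pi e^{isG_1}+O(|s|h^\infty)$. Fourier inversion of $f_E$ costs only a fixed
power of $h$. So, by (\ref{cut}), both $f_E(\hat H)\Pi$ and $f_E(\hat H')\Pi$
equal $\Pi f_E(\hat H)+O(h^\infty)$. As $\Pi$ has rank $O(h^{-2})$,
\be\label{same}\Tr\Pi f_E(\hat H)-\Tr\Pi f_E(\hat H')=O(h^\infty),\ee
uniformly for $E\in J$.

Next we replace $\Pi$ by $T(1_Z)$. In operator norm
$\vartheta(Q)=T(\vartheta(q_0))+O(h)$, and similarly for $\beta$. From
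(\ref{sand}) and (\ref{weyl}) we obtain
$$\limsup_{h\to0}h^2\|(\Pi-T(1_Z))G_0\|_{\rm tr}\le
\int\big(\beta(q_0)+|\vartheta(q_0)-1_Z|\big)\,|g_0(H)|.$$
The same bound holds for $G_0'$, because the first factor of the integrand
vanishes outside $W$. By property 1 of Lemma \ref{Q} the integral tends to $0$
with $\eta$. Now (\ref{tr}) and (\ref{same}) show that
$X_Z^H(f)-X_Z^{H'}(f)\to0$ in $L^1(J)$. By compactness this holds for every
compact interval $J\subset I$.

Finally, let $0\le g\le1$ be smooth and supported in the interior of $J$. For
small $h$, eigenvalues in $\supp g$ contribute nothing at energies outside $J$.
Since $\sum_jm_j(Z)=(2\pi h)^{-2}|Z|$, formula (\ref{weyl}) gives
$$\limsup_{h\to0}\|X_Z^H(f)\|_{L^1(\R\setminus J)}\le\|f\|_1\int_Z(1-g(H)),$$
and likewise for $H'$. The right side is arbitrarily small for suitable $J$ and
$g$. Q.E.D.

\section{Affine changes of the energy}
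\subsection{Averaging over the affine group}
For a function $a$ of the energy and $0<w\le1$, let
$$M_wa(E)=\frac1w\int_E^{E+w}a(E')\,dE'.$$
Given a bounded interval $J$ and measurable functions with $|a_i|\le1$, we measure
their failure to be independent by
\be\label{defect}D_w(a_1,\dots,a_k)=
\int_J\Big(\prod_{i=1}^ka_i-\prod_{i=1}^kM_wa_i\Big)\,dE.\ee
For two such collections,
\be\label{Dlip}|D_w(a)-D_w(b)|\le2\sum_i\|a_i-b_i\|_{L^1(J+[0,1])}.\ee
Translations alone cannot make $D_w$ small, as two periodic functions with the same
period show. Translations and dilations together can. The computation is
of the kind used for wavelet transforms and in Kaufman's proof of the projection
theorem, \cite{Kau}.

\begin{lemma}\label{aff} Let $|a_i|\le1$ and $b_i(E)=a_i(r_iE+t_i)$. Then
$$\int_{([1/2,2]\times[-1,1])^k}|D_w(b_1,\dots,b_k)|^2\,dr\,dt\le Cw,$$
where $C$ depends only on $k$ and $J$.
\end{lemma}

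\pf Let $J\subset[-R,R]$. We can set $a_i=0$ outside $[-2R-3,2R+3]$ without
changing $D_w$. Replacing one factor at a time, we write $D_w$ as a sum of $k$
terms
$$S(r_i,t_i)=\int\Phi\cdot(b_i-M_wb_i)\,dE,$$
where $|\Phi|\le1_J$ and $\Phi$ does not depend on $(r_i,t_i)$. Drop the index $i$,
and let $\mathcal F$ denote the Fourier transform. The operator $1-M_w$
multiplies $e^{ir\xi E}$ by a number of modulus at most $\min(2,w|\xi|)$, and the
square of this is at most $2w|\xi|$. Plancherel's formula in $t$ gives
$$\int_\R|S(r,t)|^2dt\le\frac w\pi\int|\mathcal Fa(\xi)|^2\,
|\mathcal F\Phi(-r\xi)|^2\,|\xi|\,d\xi.$$
Moreover $\int|\mathcal F\Phi(-r\xi)|^2|\xi|\,dr\le2\pi\|\Phi\|_2^2$. Therefore
$\iint|S|^2\,dr\,dt\le4\pi w\|a\|_2^2\|\Phi\|_2^2$. Integrate over the remaining
parameters and add the $k$ terms. Q.E.D.

\subsection{Typical Hamiltonians}
Fix any Hamiltonian $H_0$ and a closed ball containing $\bar{\mathcal O}$ in its
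interior. Let $\Omega$ be the space of Hamiltonians that equal $H_0$ outside this
ball, with the $C^\infty$ topology. Let $\mathcal G$ be the space of real
functions of Gevrey class 2 with compact support in $\mathcal O$. (Any linear
space of test functions that contains cutoffs would serve for the theorems.) We
consider the transformations
\be\label{ccm}H\longmapsto\frac{H+V}U,\qquad V,\ \log U\in\mathcal G.\ee
They have the form of coupling constant metamorphosis, \cite{HGDR,KMP}, with
$U,V$ allowed to depend on the momenta.

\begin{definition} A Borel probability measure $\mu$ on $\Omega$ is {\bf admissible}
if the transformations (\ref{ccm}) preserve its null sets.
\end{definition}

From now on ``almost every'' and ``in probability'' refer to an arbitrary
admissible measure.

\begin{example}\label{gauss} Identify opposite faces of a cube containing the
closed ball, and let $\phi_\nu$, $\nu\in\mathbb Z^4$, be the real Fourier basis.
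Let $\chi$ be a smooth cutoff supported in the ball and equal to $1$ on
$\mathcal O$. For $\delta>0$ and independent standard Gaussian variables
$u_\nu,v_\nu$, set
$$u=\delta\sum e^{-|\nu|^{1/3}}u_\nu\phi_\nu,\qquad
v=\delta\sum e^{-|\nu|^{1/4}}v_\nu\phi_\nu,\qquad H=e^{\chi u}(H_0+\chi v).$$
The law of $H$ is admissible. To see this, recall that the periodic functions of
Gevrey class $s$ are those with Fourier coefficients $O(e^{-c|\nu|^{1/s}})$ for some
$c>0$, and that they form an algebra closed under exponentiation. Let
$\varphi\in\mathcal G$. Multiplication of $H$ by $e^\varphi$ translates $u$ by
$\varphi$, which lies in the Cameron--Martin space of $u$. Addition of $\varphi$
to $H$ translates $v$ by $e^{-u}\varphi$. Almost surely this function is of Gevrey
class 3, so it lies in the Cameron--Martin space of $v$. The Cameron--Martin and
Fubini theorems give the claim.

The restriction of $H$ to $\bar{\mathcal O}$ lies in any given nonempty open subset
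of $C^\infty(\bar{\mathcal O})$ with positive probability. If $H_0$ is integrable
and nondegenerate and $\delta$ is small, then with probability close to $1$ we are in
the situation of Example \ref{kam}.
\end{example}

Let $B=(B_1,\dots,B_k)$ be pairwise disjoint subsets of $\mathcal O$, each a finite
union of closed dyadic cubes. There are countably many such $B$. For each of them
choose $\chi_i,\tilde\chi_i\in\mathcal G$ such that $\chi_i=1$ on $B_i$,
$\tilde\chi_i=1$ on $\supp\chi_i$, and the $\tilde\chi_i$ have disjoint supports.
Let $\Gamma$ be the product of $k$ copies of the group of maps $E\mapsto sE+c$,
$s>0$. For $\gamma=(s_i,c_i)_{i=1}^k\in\Gamma$ define
\be\label{act}\gamma H=\Big(\prod_is_i^{\tilde\chi_i}\Big)H+\sum_ic_i\chi_i.\ee
The product in parentheses equals $s_i$ on $\supp\chi_i$. It follows that
(\ref{act}) is an action of $\Gamma$ on $\Omega$ by transformations (\ref{ccm}),
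and that
$$\gamma H=s_iH+c_i\quad\mbox{on }B_i.$$
The barriers of $H$ depend on $H$ in a complicated way. The next lemma lets us
work along a single orbit of $\Gamma$, where the relevant ones do not move.

\begin{lemma}\label{transfer} Let $L(H;A)\ge0$ be defined for $H\in\Omega$ and all
$k$-tuples $A$ of Borel subsets of $\mathcal O$. Assume that $L$ is Borel in $H$,
and that
\begin{enumerate}
\item $|L(H;A)-L(H;A')|\le C\sum_i|A_i\triangle A_i'|$, with a fixed constant $C$;
\item for all $B$ and $H$, all regions $Z_i$ for $H$ with
$\bar Z_i\subset{\rm int}\,B_i$, and all $\eps>0$, we have $L(\gamma H;Z)\le\eps$
for almost all $\gamma$ in some neighborhood of the identity.
\end{enumerate}
Then, for almost every $H$, $L(H;A)=0$ for all $A$ that are separated for $H$.
\end{lemma}

\pf Fix $B$, a Borel set $S\subset\Omega$, and an open neighborhood $\mathcal N$ of
the identity in $\Gamma$. Let $S_0$ consist of the $H\in S$ for which
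$\{\gamma\in\mathcal N:\gamma H\in S\}$ is null. We claim that $\mu(S_0)=0$. For any
$H$, the set $Y=\{\gamma:\gamma H\in S_0\}$ meets $\mathcal N\gamma$ in a null set
whenever $\gamma\in Y$. Countably many of these neighborhoods cover $Y$, so $Y$ is
null. By Fubini's theorem $\mu(\gamma^{-1}S_0)=0$ for some $\gamma$, and
admissibility proves the claim.

Apply this to the sets $S=\{H:L(H;B)>(Ck+1)\eps\}$, for all $B$, all rational
$\eps>0$, and a countable base of neighborhoods $\mathcal N$. Let $H$ lie outside
all the resulting null sets, and let $A$ be separated for $H$. Given a rational
$\eps>0$, choose regions $Z_i$ with disjoint closures and
$|A_i\triangle Z_i|<\eps$. Their boundaries are null, so we can choose $B$ with
$\bar Z_i\subset{\rm int}\,B_i$ and $|B_i\setminus Z_i|<\eps$. By 1 and 2,
$\gamma H\notin S$ for almost all $\gamma$ near the identity. Since $H$ belongs to
no $S_0$, it follows that $H\notin S$. Then 1 gives $L(H;A)\le(3Ck+1)\eps$.
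Q.E.D.

\section{Independence of the spectra}
\subsection{Splitting into subsequences}
We first justify the use of the weights $m_j$.

\begin{theorem}\label{split} Let $h\to0$ along a sequence with
$\sum h_n^2<\infty$. For almost every $H$ and every separated pair $A_1,A_2$,
$$h^2\sum_j\min\big(m_j(A_1),m_j(A_2)\big)\to0.$$
\end{theorem}

\pf Put $\nu_A^H=h^2\sum_jm_j(A)\delta_{E_j}$, and let $L(H;A)$ be the upper limit of
the mass of the measure $\min(\nu_{A_1}^H,\nu_{A_2}^H)$. This mass bounds the sum in
the theorem, for any eigenbasis. The measures depend weakly continuously on $H$, so
$L$ is Borel, and condition 1 of Lemma \ref{transfer} is clear.

For condition 2, fix $\gamma$ and put $H_i=(\gamma H-c_i)/s_i$. This Hamiltonian has
the same eigenfunctions as $\gamma H$, and it equals $H$ near $\bar Z_i$. Apply
Theorem \ref{local} with $N=6$ and with $f\ge0$ of integral $1$, supported in
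$[-1,1]$. The function $X_{Z_i}^H(f)$ vanishes at distance more than $h^6$ from the
spectrum of $\hat H$. Hence all but $o(1)$ of the mass of $\nu_{Z_i}^{H_i}$ lies
within $2h^6$ of that spectrum. By (\ref{weyl}) we need only the part
$\mathcal E$ of the spectrum in a fixed bounded interval, which has $O(h^{-2})$
points. So all but $o(1)$ of the mass of $\nu_{Z_i}^{\gamma H}$ lies within
$2s_ih^6$ of $s_i\mathcal E+c_i$. In a compact neighborhood of the identity, the
$\gamma$ for which these two sets meet have measure $O(h^{-4}h^6)$. By the
Borel--Cantelli lemma $L(\gamma H;Z)=0$ for almost all such $\gamma$. Q.E.D.

\medskip
Suppose separated sets $A_1,\dots,A_k$ cover $H^{-1}(I)$, and let $J\subset I$ be
compact. By (\ref{weyl}), $\sum_im_j(A_i)=1-o(1)$ for all but $o(h^{-2})$ of the
levels near $J$. Assign each level to the set where its weight is largest. Theorem
\ref{split} shows that $X_{A_i}^H(f)$ differs by $o(1)$ in $L^1(J)$ from the sum of
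$f((E_j-E)/h^2)$ over the levels assigned to $A_i$. These are the level sequences
of Percival, Berry and Robnik.

\subsection{The independence theorem}
\begin{theorem}\label{main} Let $h_n\to0$, $w_n>0$ and $\sum w_n<\infty$. Almost
every $H$ has the following property. For all separated sets $A_1,\dots,A_k$, all
test functions $f_i$, all continuous $F_i:\R\to\mathbb C$ with $|F_i|\le1$, and all
bounded intervals $J$, the functions $a_i(E)=F_i(X_{A_i}^H(f_i,E))$ satisfy
\be\label{ind}\int_J\prod_{i=1}^ka_i(E)\,dE-
\int_J\prod_{i=1}^k\Big(\frac1w\int_E^{E+w}a_i(E')\,dE'\Big)dE\to0\ee
along $(h,w)=(h_n,w_n)$. If separated sets $A_i$ are chosen measurably in $H$, then
(\ref{ind}) also holds in probability as $h$ and $w$ tend to $0$ in any manner.
\end{theorem}

\pf Fix $k$, $J$, the $f_i$, and Lipschitz functions $F_i$, and put
$$L(H;A)=\limsup_{n\to\infty}|D_{w_n}(a_1,\dots,a_k)|.$$
For fixed $h$ the statistics are continuous in $H$, so $L$ is Borel. Condition 1 of
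Lemma \ref{transfer} follows from (\ref{lip}) and (\ref{Dlip}).

For condition 2, again put $H_i=(\gamma H-c_i)/s_i$, and write $f^s(x)=f(sx)$. We
have the exact identity
$$X_{Z_i}^{\gamma H}(f_i,E)=X_{Z_i}^{H_i}\Big(f_i^{s_i},\frac{E-c_i}{s_i}\Big).$$
For each fixed $\gamma$, Theorem \ref{local} allows us to replace $H_i$ by $H$ on the
right, with an error $o(1)$ in $L^1$. By (\ref{lip}), with one of the sets empty, we can
then replace $f_i^{s_i}$ by $f_i$, with an error at most
$s_i|\mathcal O|\,\|f_i^{s_i}-f_i\|_1$. So for $\gamma$ near the identity
(\ref{Dlip}) gives
\be\label{key}L(\gamma H;Z)\le C\sum_i\|f_i^{s_i}-f_i\|_1+
\limsup_{n\to\infty}|D_{w_n}(b_1,\dots,b_k)|,\ee
where
$$b_i(E)=a_i^0\Big(\frac{E-c_i}{s_i}\Big),\qquad a_i^0=F_i(X_{Z_i}^H(f_i)).$$
The functions $a_i^0$ depend on $n$, but not on $\gamma$. By Lemma \ref{aff}, the
integral of $\sum_n|D_{w_n}(b_1,\dots,b_k)|^2$ over a small neighborhood of the
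identity is at most $C\sum w_n<\infty$. Hence the last term of (\ref{key}) vanishes
for almost all $\gamma$ there. The first term tends to $0$ as $\gamma$ tends to the
identity. This verifies condition 2, and Lemma \ref{transfer} gives (\ref{ind}).

Now let $J$, $f_i$, $F_i$ run through countable families, dense respectively for
convergence of endpoints, in $L^1$, and for locally uniform convergence. By
(\ref{lip}), the set where $|X_{A_i}^H(f_i)|>\lambda$ has measure $O(1/\lambda)$,
uniformly in $h$. Using this, (\ref{lip}) and (\ref{Dlip}), we pass to arbitrary
$F_i$, $f_i$ and $J$ with the same exceptional set. Finally, every sequence
$(h_n,w_n)\to(0,0)$ has a subsequence with $\sum w_n<\infty$, and this implies
convergence in probability. Q.E.D.

\medskip
Take $F_i(x)=e^{ix}$ and divide (\ref{ind}) by $|J|$. The first term is then the
joint characteristic functional of the $k$ level sequences, seen from one random
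energy in $J$. The second is what we would obtain by sampling the $k$ sequences at
{\it independent} energies in a common window $[E,E+w]$. Thus (\ref{ind}) is the
Berry--Robnik hypothesis. The window is needed because the densities of the
sequences vary with the energy. For convergence in probability it can shrink as
slowly as we like.

\medskip\noindent Note: The same proofs apply in the class of time reversal
invariant systems. One restricts $\Omega$, $\mathcal G$, and all the sets involved
to those invariant under $\xi\mapsto-\xi$, and keeps only the even terms in
Example \ref{gauss}.

\subsection{The product formula}
In the two corollaries we work on any event on which separated sets $A_i$ have been
chosen measurably in $H$.

\begin{corollary}\label{prod} Let $A_1,\dots,A_k$ cover $H^{-1}(I)$. Suppose that the
levels of each $A_i$ have limiting statistics, with Laplace functional
$\mathcal L_i(f,E)$, which may depend on $H$. That is,
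$$\int_J\exp(-X_{A_i}^H(f,E))\,dE\to\int_J\mathcal L_i(f,E)\,dE$$
in probability, for all $f\ge0$ and all compact intervals $J\subset I$. Then the
whole spectrum converges to the independent superposition:
$$\int_J\exp\Big(-\sum_jf\Big(\frac{E_j-E}{h^2}\Big)\Big)dE\to
\int_J\prod_{i=1}^k\mathcal L_i(f,E)\,dE\qquad\mbox{in probability.}$$
\end{corollary}

\pf Separated sets are disjoint up to null sets. So by (\ref{weyl}) the sum over $j$
differs from $\sum_iX_{A_i}^H(f)$ by $o(1)$ in $L^1(J)$. Apply Theorem \ref{main}
with $F_i(x)=e^{-|x|}$. For fixed small $w$, the hypothesis and bounded convergence
give $M_wa_i\to M_w\mathcal L_i$ in $L^1(dE\,d\mu)$ as $h\to0$. As $w\to0$ we have
$M_w\mathcal L_i\to\mathcal L_i$ in the same norm. Q.E.D.

\medskip
Define the level density $\rho_i(E)$ of $A_i$ by
$\int_{A_i}g(H)=4\pi^2\int g\rho_i\,dE$. It exists and is bounded on compact
intervals of regular values.

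\begin{example} Suppose the levels of $A_1$ have Poisson statistics and those of
$A_2,\dots,A_k$ have random matrix statistics, as predicted in \cite{BT,BGS}. By
Corollary \ref{prod}, the proportion of $E\in J$ for which $[E,E+sh^2]$ contains no
level tends to the average over $J$ of
$$e^{-\rho_1s}\prod_{i=2}^kP_{\rm gap}(\rho_is),$$
where $P_{\rm gap}$ is the random matrix gap probability at unit density. This is
the formula of Berry and Robnik.
\end{example}

\subsection{Absence of level repulsion}
Our last result needs no hypothesis on the individual sequences. Let $J$ be a
compact interval of regular values, and count close pairs of levels by
$$R_h(s)=h^2\,\#\{(j,l):\ j\ne l,\ E_j\in J,\ 0\le E_l-E_j\le sh^2\}.$$

\begin{corollary}\label{rep} For all $s,\eps>0$, the probability that
$$R_h(s)<s\int_J\sum_{i\ne i'}\rho_i\rho_{i'}\,dE-\eps$$
tends to $0$ with $h$.
\end{corollary}

\pf Let $J'$ be a compact interval in the interior of $J$, and let $\delta$ and $w$ be
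small. Choose test functions $f\ge0$ and $0\le\tilde f\le1$, supported in
$(-\delta,0)$ and $(0,s-\delta)$, with $\int f=1$ and $\int\tilde f=s-2\delta$. Put
$X_i=X_{A_i}^H(f)$ and $\tilde X_i=X_{A_i}^H(\tilde f)$. Since $\sum_im_j(A_i)\le1$,
$$R_h(s)\ge\int_{J'}\sum_{i\ne i'}X_i\tilde X_{i'}\,dE.$$
Divide $J$ into intervals of length $sh^2$, the last possibly shorter, containing
$n_1,n_2,\dots$ levels. If $X$ is any of the $X_i,\tilde X_i$, then
$$\int_{J'+[0,w]}X^2\,dE\le Ch^2\sum n_l^2\le C(1+R_h(s)).$$
Here and below $C$ may depend on $H$, but not on $h$, $w$ or $\lambda$. Thus the
truncation $X^\lambda=\min(X,\lambda)$ differs from $X$ by at most
$C(1+R_h(s))/\lambda$ in $L^1(J'+[0,w])$.

By Theorem \ref{main},
$$\int_{J'}X_i\tilde X_{i'}\ge\int_{J'}X_i^\lambda\tilde X_{i'}^\lambda
=\int_{J'}M_wX_i^\lambda\cdot M_w\tilde X_{i'}^\lambda+o(1)$$
in probability. By (\ref{weyl}), if first $h\to0$ and then $w\to0$, we have
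$M_wX_i\to\rho_i$ and $M_w\tilde X_i\to(s-2\delta)\rho_i$ in $L^1(J')$. For
nonnegative numbers, $xy\ge ab-b(a-x)_+-a(b-y)_+$. As the densities are bounded,
these facts give
$$R_h(s)\ge(s-2\delta)\int_{J'}\sum_{i\ne i'}\rho_i\rho_{i'}\,dE
-\frac{C(1+R_h(s))}\lambda-o(1)$$
in probability. Now let $\lambda\to\infty$, and then let $\delta\to0$ and $J'$
increase to $J$. Q.E.D.

\medskip
If the $A_i$ cover $H^{-1}(J)$, the total density is $\rho=\sum\rho_i$, and a Poisson
sequence would give $R_h(s)\to s\int_J\rho^2$. So the normalized pair correlation
near zero is at least $1-\sum(\rho_i/\rho)^2$. In Example \ref{kam} we can cut the
union of the barriers into arbitrarily small pieces, and then only the zones remain
in this sum. This is the constant predicted in \cite{BR}. In particular, for almost
every Hamiltonian with two separated components at the same energies, there is no
limiting law with random matrix or fractional power level repulsion.

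\section{Conclusions and outlook}
For almost every Hamiltonian with 2 degrees of freedom, the components cut out by
KAM tori carry subsequences of the spectrum that are independent at the scale of the
mean spacing. What remains of the Berry--Robnik picture is the identification of the
law of each single sequence. For a chaotic zone this is the Bohigas--Giannoni--Schmit
conjecture, on which our method gives no information.

Two restrictions deserve further study. Our notion of a typical Hamiltonian allows
perturbations that depend on the momenta. A change of the potential alone generally
acts on all the zones at once, and the corresponding statement for typical
potentials is not proved here. Also, the dimension enters in an essential way
through Theorem \ref{local}. The arguments of Sections 4 and 5 apply, with the
obvious changes in the powers of $h$, to regions with this locality property in any
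dimension. With 3 or more degrees of freedom, however, KAM tori no longer divide the
energy surface.

\end{document}
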